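\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ME}{\mathrm{ME}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\TEQ}{\mathrm{TEQ}}
\newcommand{\NP}{\mathrm{NP}}

\title{The Complexity of the Minimal Extending Set:\\
Winners at the Third Level of the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The minimal extending set is a tournament solution that refines the Banks set. Its winner problem was known to be NP-hard and to lie in $\Sigma_3^p$. We prove that the problem is $\Sigma_3^p$-complete, even for a fixed number of voters. Recognizing a minimal extending set is $\Pi_2^p$-complete. The proof adapts an idea from the study of electoral control against manipulators: the values chosen for the outer quantifiers are stored in a set of surviving candidates, where the innermost quantifier can read them. One of our gadgets also shows that neither the minimal extending set nor the tournament equilibrium set need be contained in the minimal covering set. Finally, we prove that membership in some minimal upward, or downward, covering set is $\Sigma_2^p$-complete. The best previous lower bound for those two problems was $\Theta_2^p$-hardness.
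\end{abstract}

\section{Introduction}

When the majority relation of an election has cycles, there may be no candidate who beats all the others. A tournament solution chooses winners in that situation, using only the outcomes of the pairwise contests. The first computational question about such a rule is how hard it is to tell whether a given candidate wins. For the Copeland, uncovered, minimal covering, and bipartisan sets, this takes polynomial time~\cite{BBH16}. It is NP-complete for the Banks set~\cite{Woe03}, $\Theta_2^p$-complete for the Slater set~\cite{Lam22}, and PSPACE-complete for the tournament equilibrium set~\cite{DT26}.

For Brandt's \emph{minimal extending set}~\cite{Bra11}, the question has remained open. Think of a committee that wants to publish a shortlist. An excluded candidate has a complaint if he or she, once added to the list, would be a Banks winner of it. A list against which nobody has a complaint is called \emph{extending}, and the winners are the candidates who appear on some inclusion-minimal extending list. So a candidate wins if there \emph{exists} an extending list containing that candidate such that against \emph{every} proper sublist there \emph{exists} a complaint. This puts the winner problem in $\Sigma_3^p$. The known lower bound, NP-hardness~\cite{BHS17}, is two levels below.

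We show that all three quantifiers are needed, unless the polynomial hierarchy collapses. In more detail, we prove the following.

\begin{itemize}
\item The winner problem for the minimal extending set is $\Sigma_3^p$-complete. Deciding whether a given set is a minimal extending set, and deciding whether a candidate lies in all minimal extending sets, are $\Pi_2^p$-complete (Theorem~\ref{t:main}).

\item These bounds hold for every sufficiently large fixed number of voters (Theorem~\ref{t:voters}).

\item There is a tournament in which both the minimal extending set and the tournament equilibrium set contain candidates outside the minimal covering set (Theorem~\ref{t:inclusion}).

\item When pairwise ties are allowed, deciding whether a candidate lies in some minimal upward covering set is $\Sigma_2^p$-complete, and the same holds for downward covering sets (Theorem~\ref{t:covering}). This closes two gaps left by Baumeister et al.~\cite{BBFHR13}.
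\end{itemize}

\section{Related Work}

Our starting point is a construction of Fitzsimmons, Hemaspaandra, and Hemaspaandra~\cite{FHH13}. They build an election system for which a contest between manipulators and a chair who partitions the voters is $\Pi_3^p$-complete. In their setting, the first two moves are no longer visible when the third is made. They therefore give each outer variable two candidates and let the one who survives to the runoff carry the variable's value. Our record candidates play this role, with survival meaning membership in an extending set. Their election system is designed for the reduction and reads a formula from a candidate's name. Our rule is fixed and ignores names, so the making, recording, and reading of choices must all be forced by the majority relation.

Brandt~\cite{Bra11} conjectured that each tournament has exactly one minimal extending set, which weakens a conjecture of Schwartz~\cite{Sch90} about the tournament equilibrium set. Both conjectures were refuted by Brandt et al.~\cite{BCK13}. Our switch (Lemma~\ref{l:switch}) is a three-class version of their two-class counting argument. Brandt, Harrenstein, and Seedig~\cite{BHS17} examined which properties of the minimal extending set survive the refutation, and they proved NP-hardness. We know of no stronger lower bound. The conjectures would also have placed both solutions inside the minimal covering set (see~\cite{Bra11}), and we know of no earlier counterexample to either inclusion. The recent PSPACE-completeness theorem of Dickey and Terzoglou~\cite{DT26} exploits the recursive definition of the tournament equilibrium set, which extending sets do not share.

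Brandt and Fischer~\cite{BF08} proved NP-hardness of membership in minimal upward and downward covering sets. Baumeister et al.~\cite{BBFHR13} raised both bounds to $\Theta_2^p$-hardness and gave $\Sigma_2^p$ upper bounds. For the downward case we reuse the six-vertex variable gadget of~\cite{BF08}. We derive the upward case from a theorem of Dunne and Bench-Capon~\cite{DB02} on argumentation.

Several other tools are borrowed. Expressing a universal quantifier through inclusion-minimality is the saturation technique of Eiter and Gottlob~\cite{EG95}. Expressing an NP witness as an unbeaten transitive set goes back to the hardness proofs for the Banks set~\cite{Woe03,BFHM10}. Forcing a candidate by making it the Condorcet winner among another's dominators is the ``captain'' argument used by Yang~\cite{Yan16}. Our bound on the number of voters follows the method of~\cite{EM64,BBG19}.

\section{Preliminaries}

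A \emph{dominance graph} is a finite set of candidates with an asymmetric, irreflexive relation $\succ$, read ``beats.'' It is a \emph{tournament} if every two distinct candidates are comparable. An election, whose votes are linear orders, \emph{induces} the graph in which $a\succ b$ when a strict majority prefers $a$ to $b$. For sets, $S\succ S'$ means that each member of $S$ beats each member of $S'$. We omit braces around singletons and identify a set of candidates with the subgraph it induces.

In a tournament, a \emph{chain} is a possibly empty set on which $\succ$ is transitive. We write $D(S)=\{c\mid c\succ S\}$, so $D(\emptyset)$ is the set of all candidates. If $S$ and $S'$ are chains and $S'\succ S$, then $S\cup S'$ is a chain. A \emph{Condorcet winner} of a set is a member that beats all the other members.

We use the classes $\Theta_2^p=\mathrm{P}^{\NP[\log]}$, $\Sigma_2^p=\NP^{\NP}$, $\Pi_2^p=\mathrm{coNP}^{\NP}$, and $\Sigma_3^p=\NP^{\NP^{\NP}}$. All reductions are polynomial-time many-one reductions. Let $X,Y,Z$ denote disjoint sets of boolean variables. For $\varphi$ in 3CNF, deciding $(\exists X)(\forall Y)(\exists Z)\varphi$ is $\Sigma_3^p$-complete, and the case $X=\emptyset$ is $\Pi_2^p$-complete. For $\theta$ in DNF, deciding $(\exists X)(\forall Y)\theta$ is $\Sigma_2^p$-complete~\cite{Sto76,Wra76}.

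\subsection{Extending Sets}

A \emph{Banks winner} of a tournament is the top member of an inclusion-maximal chain~\cite{Ban85}. Equivalently, it is the top member of a chain that no candidate beats. A set $B\subseteq U$ is \emph{extending in} the tournament $U$ if no $a\in U-B$ is a Banks winner of $B\cup\{a\}$. That is:
\begin{quote}
For each $a\in U-B$ and each chain $S\subseteq B$ with $a\succ S$, some member of $B$ beats $S\cup\{a\}$.
\end{quote}
Every tournament is extending in itself, and the empty set is extending only in the empty tournament. The set $\ME(T)$ is the union of the inclusion-minimal extending sets of $T$.

\begin{description}
\item[Name:] ME-Winner / ME-All / ME-Test.
\item[Given:] A tournament $T$, together with a candidate $p$ (Winner, All) or a set $B$ of candidates (Test).
\item[Question (Winner):] Is $p\in\ME(T)$?
\item[Question (All):] Is $p$ in every minimal extending set of $T$?
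\item[Question (Test):] Is $B$ a minimal extending set of $T$?
\end{description}

\begin{lemma}\label{l:basic}
Let $U$ be a tournament and let $B\subseteq U$.
\begin{enumerate}
\item If $B$ is extending in $U$ and $S\subseteq B$ is a chain, then $B\cap D(S)$ is extending in $U\cap D(S)$.
\item If $B$ is extending in $U$, then each member of $U-B$ is beaten by a member of $B$. In particular, $B$ contains any Condorcet winner of $U$.
\item If some nonempty $G\subseteq B$ satisfies $G\succ U-G$, then $B$ is extending in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose $a\in (U\cap D(S))-B$ beats a chain $S'\subseteq B\cap D(S)$. Then $a$ beats the chain $S\cup S'$, so some $b\in B$ beats $S\cup S'\cup\{a\}$. This $b$ lies in $D(S)$. For (2), apply the definition to the empty chain. For (3), each $a\in U-B$ lies in $U-G$, as does every candidate that $a$ beats. So any member of $G$ serves.
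\end{proof}

For odd $N\geq5$, the \emph{circular tournament} on $\mathbb{Z}_N$ has $j\succ i$ exactly when $j-i\in\{1,3,\ldots,N-2\}$ modulo $N$. Directly from this definition,
\begin{equation}\label{e:circ}
D(\{i,i+1\})=\emptyset
\qquad\text{and}\qquad
D(\{i,i+3\})=\{i+1\}.
\end{equation}
Thus $i+1$ is the Condorcet winner of $D(i)$. By Lemma~\ref{l:basic}, an extending set containing $i$ also contains $i+1$. So the only extending set of a circular tournament is the whole tournament.

\subsection{Covering Sets and the Tournament Equilibrium Set}

Let $b,c\in B$ be candidates of a dominance graph, with $b\succ c$. We say that $b$ \emph{upward covers} $c$ in $B$ if each member of $B$ that beats $b$ also beats $c$. We say that $b$ \emph{downward covers} $c$ in $B$ if $b$ beats each member of $B$ that $c$ beats. For either notion, $B$ is a \emph{covering set} if, for every candidate $c$, we have $c\in B$ exactly when $c$ is not covered in $B\cup\{c\}$~\cite{BF08,BBFHR13}. In a tournament $T$ the two notions agree, and one covering set, $\MC(T)$, is contained in all the others~\cite{Dut88}.

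The tournament equilibrium set~\cite{Sch90} is defined recursively, with $\TEQ(\emptyset)=\emptyset$. A nonempty set $B$ is \emph{retentive} if $\TEQ(D(c))\subseteq B$ for each $c\in B$. The set $\TEQ(T)$ is the union of the inclusion-minimal retentive sets of $T$.

\section{Results}

\subsection{Tight Bounds for Extending Sets}\label{s:bounds}

Table~\ref{tab} compares our classifications of the membership problems with the earlier bounds.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|l|l}
Membership in some minimal & Previous bounds & This paper\\ \hline
extending set & NP-hard \cite{BHS17}, in $\Sigma_3^p$ & $\Sigma_3^p$-complete\\
upward covering set & $\Theta_2^p$-hard, in $\Sigma_2^p$ \cite{BBFHR13} & $\Sigma_2^p$-complete\\
downward covering set & $\Theta_2^p$-hard, in $\Sigma_2^p$ \cite{BBFHR13} & $\Sigma_2^p$-complete
\end{tabular}
\caption{Complexity of the three membership problems.}\label{tab}
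\end{table}

\begin{theorem}\label{t:main}
ME-Winner is $\Sigma_3^p$-complete. ME-All and ME-Test are $\Pi_2^p$-complete.
\end{theorem}

\begin{theorem}\label{t:voters}
There is a constant $k_0$ such that, for each fixed $k\geq k_0$, Theorem~\ref{t:main} holds when the tournament is given by a $k$-voter election without pairwise ties.
\end{theorem}

The upper bounds are straightforward. A pair $(a,S)$ certifies that a set is not extending, so being extending is a coNP property. A set is a minimal extending set if it is extending and each of its proper subsets has such a certificate. Hence ME-Test is in $\Pi_2^p$, and guessing the set puts ME-Winner in $\Sigma_3^p$. A candidate lies in all minimal extending sets exactly if every set omitting that candidate fails to be extending, so ME-All is in $\Pi_2^p$.

The lower bounds take three steps. We first build a fixed tournament whose minimal extending sets represent a truth value. We then show how to combine gadgets while retaining an exact description of all extending sets. Lastly, we record the truth values in candidates and test the formula against the records. Theorem~\ref{t:voters} is proved in Appendix~\ref{a:voters}.

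\subsection{A Switch}

\begin{lemma}\label{l:switch}
There is a tournament $W$, partitioned into nonempty sets $A^0$ and $A^1$, such that both $A^0$ and $A^1$ are extending in $W$ and every minimal extending set of $W$ is contained in one of them.
\end{lemma}

\begin{proof}
Call a tournament on $m$ candidates \emph{flat} if its chains have at most $2\log_2m+1$ members. Flat tournaments exist for every $m\geq1$~\cite{EM64}. Indeed, a random tournament has in expectation at most $m^s2^{-s(s-1)/2}$ chains of size $s$, which is less than one for $s>2\log_2m+1$.

For a large integer $n$, we build $A^1=P_0\cup P_1\cup P_2$ as follows, making each $P_i$ a flat tournament.
\begin{itemize}
\item $P_0$ has $n$ candidates.
\item For each chain $S\subseteq P_0$, the class $P_1$ has $n$ candidates that beat $S$ and lose to $P_0-S$.
\item For each chain $S\subseteq P_0\cup P_1$, the class $P_2$ has one candidate that beats $S$ and loses to $(P_0\cup P_1)-S$.
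\end{itemize}
Chains in $P_0$ have size $O(\log n)$. Hence $|P_1|\leq 2^{O(\log^2n)}$, and chains in $P_0\cup P_1$ have size $O(\log^2n)$. Hence $|P_2|\leq 2^{O(\log^4n)}$, and chains in $A^1$ have size $O(\log^4n)$. Each candidate beats $O(\log^2n)$ candidates in classes of smaller index than its own. So the members of any chain have, in total, $O(\log^6n)$ victories of this kind. Fix $n$ so large that this total is always less than $n$.

We claim that
\begin{equation}\label{e:avoid}
\text{each chain $S\subseteq A^1-P_i$ is beaten by some member of $P_i$.}
\end{equation}
For $i=2$ this holds by construction. For $i=0$, fewer than $n$ members of $P_0$ lose to a member of $S$, and any other member of $P_0$ beats $S$. For $i=1$, consider the $n$ candidates created for the chain $S\cap P_0$. Fewer than $n$ of them lose to a member of $S\cap P_2$, and any other one beats $S$.

Now let $A^0=\{t_0,t_1,t_2\}$, with indices modulo $3$, and put
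\[
t_{i+1}\succ t_i,\qquad P_i\succ t_i,\qquad t_i\succ A^1-P_i .
\]
The set $A^1$ is extending by~\eqref{e:avoid}. The set $A^0$ is extending because the only member of $A^0$ that $a\in P_i$ beats is $t_i$, and $t_{i+1}$ beats both $a$ and $t_i$.

Finally, $t_{i+1}$ is the Condorcet winner of $D(t_i)=P_i\cup\{t_{i+1}\}$. By Lemma~\ref{l:basic}, every extending set that meets $A^0$ contains $A^0$. So a minimal extending set either equals $A^0$ or is contained in $A^1$.
\end{proof}

We fix this $W$ for the rest of the paper. It is very large, but it does not depend on the input, so a deterministic reduction can have it built in.

\subsection{Combining Gadgets}

Gadgets in a tournament cannot simply be placed side by side. Every two candidates are compared, and so a member of one gadget may beat a chain that another gadget relies on. The next lemma removes this interference.

A \emph{block system} consists of a nonempty tournament $C$, a partition of $C$ into \emph{blocks}, and a set $K\subseteq C$ of \emph{pinned} candidates. For a block $U$ and a chain $S\subseteq C-U$, the \emph{residue} of $S$ in $U$ is
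\[
U_S=\{u\in U\mid u\succ S\}.
\]
A set $M\subseteq C$ is \emph{closed} if $K\subseteq M$ and, for each block $U$ and each chain $S\subseteq M-U$, the set $M\cap U_S$ is extending in $U_S$. Thus candidates outside a block can impose requirements on it, but only members of the block can meet them.

\begin{lemma}\label{l:frame}
Given a block system, one can construct in polynomial time a tournament $T$ on $C\cup R$, where $R$ is a set of new candidates, whose extending sets are exactly the sets $M\cup R$ with $M$ closed.
\end{lemma}

\begin{proof}
Let $U^0,\ldots,U^{m-1}$ list the blocks and then the singletons $\{c\}$, $c\in K$. Let $R=\{r_0,\ldots,r_{4m}\}$ be a circular tournament, with indices modulo $4m+1$. For $0\leq j<m$, call $r_{4j}$ and $r_{4j+1}$ the \emph{anchors} of $U^j$. They lose to $U^j$ and beat $C-U^j$. All other members of $R$ are \emph{plain} and beat all of $C$. Note that if $r_{i+1}$ is an anchor, then $r_{i+3}$ is plain.

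Let $B$ be extending in $T$. We first show that $R\subseteq B$. A plain candidate loses only to members of $R$, so $B$ meets $R$ by Lemma~\ref{l:basic}(2). It suffices to show that $r_i\in B$ implies $r_{i+1}\in B$. So let $r_i\in B$. By Lemma~\ref{l:basic}(1), $B\cap D(r_i)$ is extending in $D(r_i)$. There are two cases.
\begin{enumerate}
\item If $r_{i+1}$ is plain, then by~\eqref{e:circ} it is the Condorcet winner of $D(r_i)$ in $T$, and so it lies in $B$.
\item Otherwise $r_{i+3}$ is plain, and by~\eqref{e:circ} we have $D(\{r_i,r_{i+3}\})=\{r_{i+1}\}$ in $T$. If $r_{i+3}\in B$, then Lemma~\ref{l:basic}(1), applied to the chain $\{r_i,r_{i+3}\}$, gives $r_{i+1}\in B$. If $r_{i+3}\notin B$, then, as $r_{i+3}\in D(r_i)$, some member of $B\cap D(r_i)$ beats it. That member must be $r_{i+1}$.
\end{enumerate}

Let $M=B\cap C$. For a chain $S\subseteq M-U^j$, the set $S\cup\{r_{4j},r_{4j+1}\}$ is a chain in $B$. By~\eqref{e:circ}, the candidates that beat it are exactly the members of $U^j$ that beat $S$. When $U^j$ is a block, Lemma~\ref{l:basic}(1) therefore gives the required condition on residues. When $U^j=\{c\}$ with $c\in K$, taking $S=\emptyset$ gives $c\in M$. So $M$ is closed.

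Conversely, let $M$ be closed and let $B=M\cup R$. Suppose that $a\notin B$ beats a chain $S\subseteq B$. Since $a\in C-K$, the only listed set containing $a$ is its block $U=U^j$. Hence $S\cap R\subseteq\{r_{4j},r_{4j+1}\}$. If $r_{4j}\notin S$, the plain candidate $r_{4j+2}$ beats $S\cup\{a\}$. If $r_{4j+1}\notin S$, the plain candidate $r_{4j+3}$ does.

Suppose then that $S$ contains both anchors. Put $S_1=S\cap U$ and $S_0=S\cap(C-U)$. We have $S_1\succ r_{4j}\succ S_0$, and $S$ is transitive, so $S_1\succ S_0$. Thus $S_1\cup\{a\}\subseteq U_{S_0}$. As $M$ is closed, some $b\in M\cap U_{S_0}$ beats $S_1\cup\{a\}$. Being in $U_{S_0}$, the candidate $b$ also beats $S_0$ and both anchors. So $B$ is extending.
\end{proof}

\subsection{The Reduction}\label{s:reduction}

Let $\Phi=(\exists X)(\forall Y)(\exists Z)\varphi$, where $\varphi$ is in 3CNF and has at least one clause. We construct a block system. Each variable $v$ will have candidates $h_v^1$ and $h_v^0$, which stand for the literals $v$ and $\neg v$. The blocks are of four kinds.

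\begin{description}
\item[Switch blocks.] For each $v\in X\cup Y$, take a copy $W_v=A_v^0\cup A_v^1$ of $W$ and two pinned candidates $s_v,s'_v$, with $s_v\succ W_v\succ s'_v\succ s_v$. We write $a_v$ for the copy of $a\in W$.

\item[Record blocks.] For each $v\in X\cup Y$ and $b\in\{0,1\}$, take a block $\{g_v^b,h_v^b\}$ with $g_v^b\succ h_v^b$. The candidate $g_v^b$ is pinned. We call $h_v^b$ a \emph{record}.

\item[Triangle blocks.] For each $v\in Z$, take three pinned candidates with $h_v^0\succ h_v^1\succ d_v\succ h_v^0$.

\item[The test block.] A \emph{demand} is either the set of candidates that stand for the literals of a clause, or a singleton $\{d_v\}$ with $v\in Z$. The test block has a pinned \emph{guard} $q_Q$ for each demand $Q$, and a circular tournament $F$ whose size is the odd number in $\{|W|,|W|+1\}$. The guards form a chain and beat $F$. Fix an injection $a\mapsto f_a$ from $W$ to $F$, and fix a candidate $p\in F$.
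\end{description}

No other candidates are pinned. Order the blocks linearly, with the switch blocks lowest, then the record blocks, then the triangle blocks, and the test block highest. A candidate in a higher block beats a candidate in a lower block, with exactly the following exceptions.
\begin{enumerate}
\item[(E1)] $A_v^b\succ g_v^b$ and $s_v\succ\{g_v^b,h_v^b\}$, for $v\in X\cup Y$ and $b\in\{0,1\}$.
\item[(E2)] Each $g_v^b$ beats the whole test block.
\item[(E3)] $Q\succ q_Q$ for each demand $Q$.
\item[(E4)] $a_v\succ f_a$ for $v\in Y$ and $a\in W$.
\end{enumerate}
This defines the tournament $C$ and its set $K$ of pinned candidates in polynomial time.

Say that $M\subseteq C$ \emph{supports} $\varphi$ if there is an assignment $\gamma$ to $Z$ such that each clause has a literal over $Z$ that is true under $\gamma$, or a literal over $X\cup Y$ whose record is in $M$. This property passes to supersets.

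\begin{lemma}\label{l:closed}
A set $M$ with $K\subseteq M\subseteq C$ is closed if and only if all of the following hold.
\begin{enumerate}
\item[(C1)] $M\cap W_v$ is extending in $W_v$, for each $v\in X\cup Y$.
\item[(C2)] Whenever $M$ meets $A_v^b$, it contains $h_v^b$.
\item[(C3)] If $M$ supports $\varphi$, then $F\subseteq M$.
\item[(C4)] Whenever $f_a\in M$, we have $a_v\in M$ for all $v\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We determine what closedness requires of each block $U$. The residue of a nonempty chain is the intersection of the residues of its members, and an empty residue requires nothing.

\emph{The switch block of $v$.} The residue of $g_v^b$ is $\{s_v\}\cup A_v^b$, and that of $h_v^b$ is $\{s_v\}$. If $v\in Y$, the residue of $f_a$ is $\{a_v\}$. Every other outside candidate has residue $U$ or $\emptyset$. So a nonempty residue of a chain $S\subseteq M-U$ is of one of three types.
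\begin{itemize}
\item It is a subset of $\{s_v\}\cup W_v$ containing $s_v$. This requires nothing, by Lemma~\ref{l:basic}(3).
\item It is $\{a_v\}$, where $v\in Y$ and $f_a\in S$. This residue occurs exactly when $f_a\in M$, and it requires $a_v\in M$. These requirements make up (C4).
\item It is $U$, as happens for $S=\emptyset$. If $M\cap U$ is extending in $U$, then Lemma~\ref{l:basic}(1), applied to $\{s'_v\}$, shows that $M\cap W_v$ is extending in $W_v$. The converse also holds: a member of $U-M$ lies in $W_v$, any chain in $U$ that it beats lies in $W_v\cup\{s'_v\}$, and all of $W_v$ beats $s'_v$. So this requirement is (C1).
\end{itemize}

\emph{The record block $\{g_v^b,h_v^b\}$.} A residue containing $g_v^b$ requires nothing, by Lemma~\ref{l:basic}(3). The outside candidates that beat $g_v^b$ and lose to $h_v^b$ are exactly the members of $A_v^b$. So the residue $\{h_v^b\}$ occurs exactly when $M$ meets $A_v^b$. This gives (C2).

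\emph{A triangle block.} All its members are in $M$, so nothing is required.

\emph{The test block.} A residue containing a guard requires nothing: apply Lemma~\ref{l:basic}(3), with $G$ the set of guards in the residue. Suppose a chain $S\subseteq M-U$ has a nonempty residue without guards. By (E2), $S$ contains no $g_v^b$. The only other outside candidates that beat $q_Q$ are the members of $Q$, so $S$ meets every demand. In particular, for each $v\in Z$ it contains $d_v$, and hence at most one of $h_v^0,h_v^1$. The literals over $Z$ that appear in $S$ thus extend to an assignment $\gamma$, which shows that $M$ supports $\varphi$. If (C3) holds, then $U\subseteq M$, and the requirement is met.

Conversely, suppose $M$ is closed and supports $\varphi$ by way of $\gamma$. Let $S$ consist of all records in $M$, together with $d_v$ and $h_v^{\gamma(v)}$ for each $v\in Z$. This set has at most two members in any block, and its comparisons across blocks follow the block order. So it is a chain. It meets every demand and is beaten by all of $F$, so its residue is $F$. As $F$ is circular, closedness gives $F\subseteq M$. Thus (C3) holds.
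\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It remains to prove hardness. Let $T$ be the tournament that Lemma~\ref{l:frame} builds from our block system. Its minimal extending sets are the sets $M\cup R$ with $M$ a minimal closed set. We show that $\Phi$ is true if and only if some minimal closed set contains $p$.

A \emph{setting} is a family $E=(E_v)_{v\in X\cup Y}$ in which each $E_v$ is a minimal extending set of $W_v$. By Lemma~\ref{l:switch}, a setting determines a unique assignment $\sigma_E$ to $X\cup Y$ with $E_v\subseteq A_v^{\sigma_E(v)}$ for all $v$. Moreover, each $E_v$ can be chosen to give either truth value. Put
\[
M_E=K\cup\bigcup_{v\in X\cup Y}\bigl(E_v\cup\{h_v^{\sigma_E(v)}\}\bigr),
\qquad
L=F\cup\bigcup_{v\in Y}\bigl(W_v\cup\{h_v^0,h_v^1\}\bigr).
\]
Note that $p\in L$ and $p\notin M_E$. The records in $M_E$ spell out $\sigma_E$, so $M_E$ supports $\varphi$ exactly if $\sigma_E$ extends to a satisfying assignment of $\varphi$. Lemma~\ref{l:closed} yields four facts.
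\begin{enumerate}
\item[(a)] Every closed set contains some $M_E$, by (C1) and (C2).
\item[(b)] $M_E$ is closed if and only if it does not support $\varphi$.
\item[(c)] Every closed set that supports $\varphi$ contains $L$, by (C3), (C4), and (C2).
\item[(d)] $M_E\cup L$ is closed, and it depends only on $(E_v)_{v\in X}$.
\end{enumerate}

Suppose $\Phi$ is true, as witnessed by the assignment $\alpha$ to $X$. Choose a setting $E$ such that $\sigma_E$ extends $\alpha$. By (d), $M^*=M_E\cup L$ is a closed set containing $p$. Let $M\subseteq M^*$ be closed. By (a), $M$ contains some $M_{E'}$. For $v\in X$ we have $E'_v\subseteq M^*\cap W_v=E_v$, and so $E'_v=E_v$ by the minimality of $E_v$. Hence $\sigma_{E'}$ extends $\alpha$. By the choice of $\alpha$, the set $M_{E'}$ supports $\varphi$, and therefore so does $M$. By (c) and (d), $M\supseteq M_{E'}\cup L=M^*$. Thus $M^*$ is minimal.

Conversely, let $M$ be a minimal closed set containing $p$. By (a), it contains some $M_E$. The containment is proper, so $M_E$ is not closed. By (b) and (c), $L\subseteq M$. Let $\alpha$ be the restriction of $\sigma_E$ to $X$, and let $\beta$ be any assignment to $Y$. Change $E$ on $Y$ to obtain a setting $E'$ with $\sigma_{E'}=(\alpha,\beta)$. Then $M_{E'}\subseteq M_E\cup L\subseteq M$ and $p\notin M_{E'}$, so $M_{E'}$ is not closed. By (b), $(\alpha,\beta)$ extends to a satisfying assignment. Since $\beta$ was arbitrary, $\Phi$ is true. This proves that ME-Winner is $\Sigma_3^p$-hard.

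For the other two problems, take $X=\emptyset$, so that $K\cup L=C$. If $\Phi$ is true, then by (a) and (c) the only closed set is $C$. If $\Phi$ is false, then by (b) some $M_E$ is closed, and it omits $p$. So $\Phi$ is true if and only if $p$ lies in every minimal extending set of $T$, and also if and only if $C\cup R$ is a minimal extending set of $T$. Hence ME-All and ME-Test are $\Pi_2^p$-hard.
\end{proof}

\subsection{Covering Sets}\label{s:covering}

One side of the switch is a covering set. This yields the following structural result.

\begin{theorem}\label{t:inclusion}
The tournament $W$ has a minimal extending set and a minimal retentive set that are each disjoint from $\MC(W)$. In particular, $\ME(W)\not\subseteq\MC(W)$ and $\TEQ(W)\not\subseteq\MC(W)$.
\end{theorem}

In dominance graphs with ties, minimal covering sets need not be unique, and minimality again costs a full quantifier. The proofs are shorter here, since gadgets can be left mutually incomparable.

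\begin{theorem}\label{t:covering}
Deciding whether a given candidate of a dominance graph lies in some inclusion-minimal upward covering set is $\Sigma_2^p$-complete. The same holds for downward covering sets.
\end{theorem}

Both theorems are proved in Appendix~\ref{a:covering}.

\section{Conclusions and Open Directions}

The winner problem for the minimal extending set is $\Sigma_3^p$-complete, even with a fixed number of voters, and the membership problems for minimal upward and downward covering sets are $\Sigma_2^p$-complete. In each case, the upper bound read off from the definition is exact.

Our switch is enormous, and so is the constant $k_0$. The results therefore say little about elections of everyday size. Some counterexample to uniqueness is unavoidable: on tournaments with only one minimal extending set, ME-Winner agrees with ME-All, which is in $\Pi_2^p$. How small can a switch be? Does $\Sigma_3^p$-hardness hold for a handful of voters? Also, our theorems concern a specified candidate or set. How hard is it to find just one member of $\ME(T)$?

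\begin{thebibliography}{99}
\small

\bibitem{BBG19} G.~Bachmeier, F.~Brandt, C.~Geist, P.~Harrenstein, K.~Kardel, D.~Peters, and H.~Seedig. $k$-majority digraphs and the hardness of voting with a constant number of voters. \emph{Journal of Computer and System Sciences}, 105, 2019.

\bibitem{Ban85} J.~Banks. Sophisticated voting outcomes and agenda control. \emph{Social Choice and Welfare}, 1, 1985.

\bibitem{BBFHR13} D.~Baumeister, F.~Brandt, F.~Fischer, J.~Hoffmann, and J.~Rothe. The complexity of computing minimal unidirectional covering sets. \emph{Theory of Computing Systems}, 53, 2013.

\bibitem{Bra11} F.~Brandt. Minimal stable sets in tournaments. \emph{Journal of Economic Theory}, 146, 2011.

\bibitem{BBH16} F.~Brandt, M.~Brill, and P.~Harrenstein. Tournament solutions. In \emph{Handbook of Computational Social Choice}, pages 57--84. Cambridge University Press, 2016.

\bibitem{BCK13} F.~Brandt, M.~Chudnovsky, I.~Kim, G.~Liu, S.~Norin, A.~Scott, P.~Seymour, and S.~Thomass\'e. A counterexample to a conjecture of Schwartz. \emph{Social Choice and Welfare}, 40, 2013.

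\bibitem{BF08} F.~Brandt and F.~Fischer. Computing the minimal covering set. \emph{Mathematical Social Sciences}, 56, 2008.

\bibitem{BFHM10} F.~Brandt, F.~Fischer, P.~Harrenstein, and M.~Mair. A computational analysis of the tournament equilibrium set. \emph{Social Choice and Welfare}, 34, 2010.

\bibitem{BHS17} F.~Brandt, P.~Harrenstein, and H.~Seedig. Minimal extending sets in tournaments. \emph{Mathematical Social Sciences}, 87, 2017.

\bibitem{DT26} E.~Dickey and A.~Terzoglou. The tournament equilibrium set is PSPACE-complete, even under hereditary uniqueness. arXiv:2611.17312, 2026.

\bibitem{Dun95} P.~Dung. On the acceptability of arguments and its fundamental role in nonmonotonic reasoning, logic programming and $n$-person games. \emph{Artificial Intelligence}, 77, 1995.

\bibitem{DB02} P.~Dunne and T.~Bench-Capon. Coherence in finite argument systems. \emph{Artificial Intelligence}, 141, 2002.

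\bibitem{Dut88} B.~Dutta. Covering sets and a new Condorcet choice correspondence. \emph{Journal of Economic Theory}, 44, 1988.

\bibitem{EG95} T.~Eiter and G.~Gottlob. On the computational cost of disjunctive logic programming: Propositional case. \emph{Annals of Mathematics and Artificial Intelligence}, 15, 1995.

\bibitem{EM64} P.~Erd\H{o}s and L.~Moser. On the representation of directed graphs as unions of orderings. \emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences}, 9, 1964.

\bibitem{FHH13} Z.~Fitzsimmons, E.~Hemaspaandra, and L.~Hemaspaandra. Control in the presence of manipulators: Cooperative and competitive cases. In \emph{Proceedings of IJCAI}, 2013. Full version on arXiv, August 2013, revised June 2017.

\bibitem{Lam22} M.~Lampis. Determining a Slater winner is complete for parallel access to NP. In \emph{Proceedings of STACS}, 2022.

\bibitem{Sch90} T.~Schwartz. Cyclic tournaments and cooperative majority voting: A solution. \emph{Social Choice and Welfare}, 7, 1990.

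\bibitem{Sto76} L.~Stockmeyer. The polynomial-time hierarchy. \emph{Theoretical Computer Science}, 3, 1976.

\bibitem{Woe03} G.~Woeginger. Banks winners in tournaments are difficult to recognize. \emph{Social Choice and Welfare}, 20, 2003.

\bibitem{Wra76} C.~Wrathall. Complete sets and the polynomial-time hierarchy. \emph{Theoretical Computer Science}, 3, 1976.

\bibitem{Yan16} Y.~Yang. A further step towards an understanding of the tournament equilibrium set. arXiv:1611.03991, 2016.

\end{thebibliography}

\appendix

\section{Deferred Proof from Section~\ref{s:bounds}}\label{a:voters}

\begin{proof}[Proof of Theorem~\ref{t:voters}]
We induce the tournament $T$ of Section~\ref{s:reduction} with a number of voters that does not depend on $\Phi$.

Consider pairwise disjoint sets $B_{i,j}$ of candidates such that $B_{i,j}\succ B_{i,j'}$ in $T$ whenever $j<j'$. Call the collection of all these arcs a \emph{layer}, and call $\bigcup_jB_{i,j}$ its $i$th \emph{group}. Candidates in no $B_{i,j}$ form singleton groups. To a layer we associate two votes. They list the groups in opposite orders. Within a group, both list the sets $B_{i,j}$ by increasing $j$. Within each $B_{i,j}$, they use opposite orders. Together, the two votes give a margin of two to each arc of the layer and cancel on every other pair.

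Take one more vote, the \emph{base vote}. It ranks $r_{4m}>\cdots>r_0$ first, followed by the blocks from highest to lowest. Within the test block it ranks the guards in their chain order, above $F$. Its remaining choices are arbitrary. The arcs of $T$ that disagree with the base vote can be covered by layers as follows.
\begin{itemize}
\item Within $R$, they are the arcs $r_i\succ r_j$ with $i<j$ and $j-i$ even. These form two disjoint chains, and so one layer.
\item The arcs from $C$ to the anchors take two layers, one for the blocks and one for the pinned singletons.
\item The arcs (E2) take one layer. So do the arcs (E4), which form disjoint stars.
\item The arcs (E3) take three layers. Each demand has at most three members, and choosing at most one of these arcs into each guard gives disjoint stars.
\item Each remaining arc lies within $F$, within a triangle block, or within the union of a switch block and its two record blocks. These sets are disjoint and have size at most $|W|+6$. Taking at most one arc from each set per layer, we need at most $\binom{|W|+6}{2}$ layers.
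\end{itemize}
So $\lambda=8+\binom{|W|+6}{2}$ layers suffice, some possibly empty. Every layer consists of arcs of $T$. Hence the base vote and the $2\lambda$ layer votes induce $T$, and they can be computed in polynomial time. Doubling all votes gives an even electorate that induces $T$. Adding pairs of opposite votes then gives every size $k\geq k_0=4\lambda+2$.
\end{proof}

\section{Deferred Proofs from Section~\ref{s:covering}}\label{a:covering}

\subsection{Failure of the Inclusions}

\begin{proof}[Proof of Theorem~\ref{t:inclusion}]
No member of the three-cycle $A^0$ is covered in $A^0$, and each $a\in P_i$ is covered by $t_{i+1}$ in $A^0\cup\{a\}$. So $A^0$ is a covering set, and $\MC(W)\subseteq A^0$. The set $A^1$ is extending, so it contains a minimal extending set. It remains to show that $A^1$ is retentive.

We use the following fact. If $t\in\TEQ(U)$ is not a Condorcet winner of $U$, then some $c\in\TEQ(U)$ has $t\in\TEQ(U\cap D(c))$. To see this, let $B$ be a minimal retentive set of $U$ that contains $t$. It contains the nonempty set $\TEQ(U\cap D(t))$, so $B-\{t\}$ is nonempty. By minimality, $B-\{t\}$ is not retentive, which provides $c$.

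We claim that $\TEQ(D(S))\subseteq A^1$ for every nonempty chain $S\subseteq A^1$. Otherwise, let $S$ be a largest counterexample, and let $t_i\in\TEQ(D(S))$. Since $A^1$ is extending, some candidate beats $S\cup\{t_i\}$, so $t_i$ is not a Condorcet winner of $D(S)$. By the fact above, some $c\in\TEQ(D(S))$ has $t_i\in\TEQ(D(S\cup\{c\}))$. As $S\cup\{c\}$ is a larger chain, $c$ must lie in $A^0$. As $t_i\succ c$, we have $c=t_{i-1}$. Repeating the argument gives $A^0\subseteq D(S)$. This is impossible, because each member of $S$ beats a member of $A^0$.

The case $|S|=1$ of the claim says that $A^1$ is retentive.
\end{proof}

\subsection{Downward Covering Sets}

Being a covering set can be checked in polynomial time, so both problems of Theorem~\ref{t:covering} are in $\Sigma_2^p$. We prove hardness.

\begin{proof}[Proof of Theorem~\ref{t:covering}, downward case]
Let $(\exists X)(\forall Y)\theta$ be given, where $\theta$ is in DNF and each term is a nonempty set of literals. We build a dominance graph with exactly the following candidates and arcs.
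\begin{itemize}
\item Each variable $v$ has a \emph{hexagon} $v_0,\ldots,v_5$, with $v_i\succ\{v_{i+1},v_{i+2}\}$ and indices modulo $6$. Its two \emph{halves} consist of the even-indexed and the odd-indexed members. The \emph{port} of the literal $v$ is $v_0$, and that of $\neg v$ is $v_3$.
\item Each term $t$ is a candidate that beats the ports of its literals. For each literal $\ell$ of $t$, a guard $g_{t,\ell}$ beats $t$ and the ports of the other literals of $t$.
\item A candidate $p$ beats all terms. It is beaten by one further guard $g$ and by both ports of every variable in $Y$.
\end{itemize}
We claim that $B$ is a downward covering set if and only if:
\begin{enumerate}
\item $B$ contains all guards;
\item a term is in $B$ exactly when all its ports are;
\item $p$ is in $B$ exactly when some term is; and
\item $B$ meets the hexagon of each variable $v$ in one half or in the whole, and in the whole if $v\in Y$ and $p\in B$.
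\end{enumerate}

Guards are unbeaten, so the covering-set condition at the guards is (1). Assume (1). The guard $g_{t,\ell}$ covers $t$ exactly when the port of $\ell$ is missing from $B$. The only other candidate beating $t$ is $p$, which can cover $t$ only if all ports of $t$ are missing. So the condition at the terms is (2). No candidate that beats $p$ beats a term, and $g\in B$, so the condition at $p$ is (3).

Now consider a hexagon. No candidate beats both $v_i$ and $v_{i+2}$, so $v_i$ is uncovered whenever $v_{i+2}\in B$. A covering set therefore meets the hexagon in a union of halves. This union is nonempty, since $v_1$ is beaten only from within the hexagon. No candidate beats both a port and $p$, so if $v\in Y$ and $p\in B$, then both ports of $v$ are uncovered. Thus (4) is necessary. Conversely, assume (4). If $v_i\in B$, then $v_{i+2}\in B$, and $v_i$ is uncovered. If $v_i\notin B$, then the only member of $B$ that $v_i$ beats is $v_{i+1}$, and $v_{i-1}\in B$ covers $v_i$. This proves the claim.

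An assignment selects, for each of its variables, the half containing the port of the true literal. Suppose the assignment $\alpha$ to $X$ makes $(\forall Y)\theta$ true. Let $B^*$ consist of the guards, the halves selected by $\alpha$, the whole hexagons of $Y$, the terms prescribed by (2), and $p$. At least one term is present, so $B^*$ is a covering set. Any covering set $B\subseteq B^*$ contains the halves selected by $\alpha$ and by some assignment to $Y$. It therefore contains a term, hence $p$, and hence all hexagons of $Y$. By (2), $B=B^*$. So $B^*$ is minimal.

Conversely, let $B$ be a minimal covering set containing $p$. It contains all hexagons of $Y$ and the halves selected by some assignment $\alpha$ to $X$. If $\theta(\alpha,\beta)$ were false for some $\beta$, then the guards and the halves selected by $(\alpha,\beta)$ would form a covering set properly contained in $B$. So $\alpha$ makes $(\forall Y)\theta$ true.
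\end{proof}

\subsection{Upward Covering Sets}

For a set $I$ of vertices of a directed graph, let $I^+$ be the set of out-neighbors of members of $I$. Call $I$ \emph{complete} if $I\cap I^+=\emptyset$ and $I$ consists exactly of the vertices all of whose in-neighbors lie in $I^+$. The inclusion-maximal complete sets are Dung's preferred extensions~\cite{Dun95}. Dunne and Bench-Capon~\cite{DB02} proved that it is $\Pi_2^p$-complete to decide, given a directed graph $\Gamma$ and a vertex $q$, whether $q$ lies in every preferred extension. We reduce from the complementary problem.

\begin{proof}[Proof of Theorem~\ref{t:covering}, upward case]
Form $\Gamma'$ from $\Gamma$ by replacing each arc $(u,v)$, including any loop, with a path $u\succ e\succ e'\succ v$ through two new vertices. Add one more vertex $p$, with $q\succ p$. Then $\Gamma'$ is a dominance graph in which no vertex beats both ends of an arc. Hence $b\in B$ upward covers $c$ in $B\cup\{c\}$ exactly when $b\succ c$ and $b$ has no in-neighbor in $B$.

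Let $B$ be an upward covering set of $\Gamma'$, and let $J$ be the set of all vertices with no in-neighbor in $B$. These vertices are uncovered, so $J\subseteq B$. By the preceding paragraph, $B$ is the complement of $J^+$. It follows that $J$ is complete. Conversely, let $J$ be complete and let $B$ be the complement of $J^+$. Then $J\subseteq B$, and $J$ is the set of vertices with no in-neighbor in $B$. So $B$ is an upward covering set. For complete sets, $J_1\subseteq J_2$ if and only if $J_1^+\subseteq J_2^+$. Thus the minimal upward covering sets of $\Gamma'$ are the complements of the sets $J^+$ with $J$ a maximal complete set.

In a complete set $J$ of $\Gamma'$, the new vertices obey
\[
e\in J\iff u\in J^+,\qquad
e'\in J\iff u\in J,\qquad
p\in J\iff q\in J^+,
\]
where $e,e'$ subdivide $(u,v)$. So an original vertex lies in $J^+$ exactly when one of its in-neighbors in $\Gamma$ lies in $J$. It lies in $J$ exactly when all its in-neighbors in $\Gamma$ lie in $J^+$. Hence the original vertices of $J$ form a complete set of $\Gamma$. Conversely, the three displayed rules, with their right sides evaluated in $\Gamma$, extend each complete set of $\Gamma$ to a complete set of $\Gamma'$. These two maps are mutually inverse and preserve inclusion.

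Finally, $p\notin J^+$ exactly when $q\notin J$. Therefore $p$ lies in some minimal upward covering set of $\Gamma'$ if and only if some preferred extension of $\Gamma$ omits $q$.
\end{proof}

\end{document}
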